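\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tsilt}{2\text{-}\mathrm{silt}}
\newcommand{\cosyz}{\rightsquigarrow}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\REnd}{\mathbf{R}End}
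\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\gr}{gr}

\title{Silting-discrete self-injective algebras of finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which representation-finite self-injective algebras are
silting-discrete, apart from six derived equivalence classes, each with at
most six simple modules. Besides the symmetric algebras there are two
families of Nakayama type and the twisted trivial extensions of type
$(D_n,1,2)$. The first member of the last family is the preprojective
algebra of type $A_3$. The other algebras are ruled out by two explicit
infinite pre-simple-minded collections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Riedtmann's work, the stable Auslander--Reiten quiver of a connected
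non-simple representation-finite self-injective algebra is described by a
triple $(\Delta,f,t)$, called the \emph{type} of the algebra. Here $\Delta$
is a Dynkin diagram, $f$ is a positive rational number and
$t\in\{1,2,3\}$. Asashiba \cite{As99} showed that the type is a complete
derived invariant for standard algebras. One therefore expects every
property of the derived category to be readable from this triple.

One such property is \emph{silting-discreteness}, introduced by Aihara
\cite{A13}. It asks that there be finitely many basic silting complexes
in each bounded range of degrees. It holds exactly when every bounded
$t$-structure comes from a silting complex \cite{AMY19}, and it makes the
space of stability conditions contractible \cite{AMY19,PSZ18}.
Representation-finite symmetric algebras are silting-discrete \cite{A13},
and the analogous finiteness for tilting complexes holds for all
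representation-finite self-injective algebras \cite{CKL15}.

Aihara--Honma \cite{AH24} discovered that silting-discreteness can
nevertheless fail in this class, and began the classification. Write
$N_{n,r}$ for the self-injective Nakayama algebra with $n$ simple modules
and Loewy length $r\ge2$. They proved that $N_{n,r}$ is not
silting-discrete if $r\ge3$ and $n$ is large compared with $r$. Xing
\cite{X26} gave further self-injective examples. Very recently Kase
\cite{K26} treated the Dynkin preprojective algebras, and with them two
more types. The preprojective algebra of $A_3$, of type $(A_3,1,2)$, is
silting-discrete, which he proves by determining the endomorphism algebras
of all silting complexes. That of $A_4$, of type $(D_6,2/3,1)$, is not.

In this paper we decide the question for every type other than
\begin{equation}\tag{$*$}\label{six}
 (A_2,2,1),\quad (A_2,3,1),\quad (A_3,2,1),\quad (A_3,2,2),\quad
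 (A_5,1,2),\quad (D_4,1,3).
\end{equation}
These six types remain open.

\begin{main}\label{main}
Let $A$ be a connected non-simple representation-finite self-injective
algebra whose type is not listed in \eqref{six}. Then $A$ is
silting-discrete if and only if one of the following holds:
\begin{itemize}
\item[(1)] $A$ is symmetric;
\item[(2)] $A$ is derived equivalent to $N_{n,r}$, where $r=2$ or $n$
divides $r$;
\item[(3)] $A$ has type $(D_n,1,2)$ with $n\ge3$, where $D_3=A_3$.
\end{itemize}
\end{main}

The classification is thus complete for algebras with at least seven simple
modules, and for every $\Delta$ other than $A_2,A_3,A_5,D_4$. For the
algebras studied by Aihara--Honma it reads as follows.

\begin{maincor}\label{cor}
Let $(n,r)\ne(4,3),(6,3),(6,4)$. Then $N_{n,r}$ is silting-discrete if and
only if $r=2$ or $r\equiv0,1\pmod n$.
\end{maincor}

For necessity we use the strategy of Fushimi's classification of
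silting-discrete graded path algebras \cite{F26}. One passes to a small dg
algebra and exhibits a one-parameter pre-simple-minded collection over it,
which is incompatible with silting-discreteness by Hara--Wemyss \cite{HW}.
The collections in \cite{F26} live over acyclic quivers. We construct two
new ones, which apply in the presence of oriented cycles and relations
(Proposition~\ref{prop:obstruction}).

For sufficiency the main case is (3). We degenerate a Morita equivalent
algebra to the special fibre of a gentle order, over which indecomposable
complexes have only finitely many classes in the Grothendieck group. For
$n=3$ this gives a short proof of the silting-discreteness established by
Kase. The argument draws on several earlier ideas: the lifting of silting
complexes to orders \cite{R91,E22,G22}, the role of odd cycles for Brauer
graph algebras \cite{AAC18}, and the view of skew-gentle algebras as
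deformations of gentle ones \cite{BSW}. See \cite{CJSW} for related results
on graded skew-gentle algebras.

\medskip\noindent
\textbf{Organization.}
Section~\ref{sec:pre} contains the results we quote and two reduction
operations. In Section~\ref{sec:main} we prove Theorem~\ref{main}, assuming
Proposition~\ref{prop:obstruction}. The collections needed for that
proposition are built in Section~\ref{sec:psmc}.

\medskip\noindent
\textbf{Conventions and notation.}
The field $k$ is algebraically closed, of any characteristic. We use right
modules and compose paths from left to right. The projective, injective and
simple modules at a vertex $v$ are $P_v$, $I_v$ and $S_v$. In a
triangulated category with shift $\Sigma$ we put
$\Hom^i(X,Y)=\Hom(X,\Sigma^iY)$, $\Hom^*=\bigoplus_i\Hom^i$, and
\[
 h(X,Y)=\dim\Hom^*(X,Y)+\dim\Hom^*(Y,X).
\]
An object $E$ is \emph{exceptional} if $\Hom^*(E,E)=k$. A \emph{corner} of
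$A$ is an algebra $eAe$ with $e$ idempotent.

\section{Preliminaries}\label{sec:pre}

\subsection{Silting theory}

Let $B$ be a dg algebra whose cohomology is finite-dimensional and vanishes
in positive degrees. Put $\T=\per B$, and let $\pvd B$ be the derived
category of dg modules with finite-dimensional total cohomology.

\begin{dfn}[\cite{AI12,A13}]
For $T,U\in\T$ write $T\ge U$ if $\Hom^{>0}(T,U)=0$. We call $T$
\emph{presilting} if $T\ge T$, and \emph{silting} if moreover
$\thick T=\T$. Silting objects, taken up to additive closure, form a poset
$\silt B$. Both $B$ and $\T$ are called \emph{silting-discrete} if all
intervals of this poset are finite. We put
$\tsilt_T=\{U\in\silt B\mid T\ge U\ge\Sigma T\}$.
\end{dfn}

\begin{lem}\label{lem:facts}
\begin{itemize}
\item[(1)] $B$ is silting-discrete if and only if $\tsilt_T$ is finite for
every $T$ obtained from $B$ by iterated irreducible left mutation.
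\item[(2)] For $T$ silting, a presilting object of $\add T*\add\Sigma T$ is
determined up to isomorphism by its class in $K_0(\T)$.
\item[(3)] If $\tsilt_T$ is finite, then $\End(T)$ has finitely many
bricks, and each element of $K_0(\T)$ is the class of an object of $\add U$
for some $U\in\tsilt_T$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is \cite[Theorem~2.4]{AM17}. The bijection of \cite{IJY14} turns
(2) and (3) into statements on $\tau$-rigid pairs over $\End(T)$ and their
$g$-vectors. These are proved in \cite{DIJ19}; see also \cite{A21} for the
completeness of a finite $g$-fan.
\end{proof}

\begin{dfn}
A family $\LL=\{L_i\}$ in $\pvd B$ is a \emph{pre-simple-minded collection}
if $\Hom^{<0}(L_i,L_j)=0$ and $\dim\Hom(L_i,L_j)=\delta_{ij}$ for all
$i,j$. It is \emph{bounded} if the cohomology of all $L_i$ lies in one
finite range of degrees.
\end{dfn}

The next lemma is a form of a result of Hara--Wemyss \cite{HW}, used for dg
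algebras in \cite{F26}. We recall the argument.

\begin{lem}\label{lem:HW}
If $B$ is silting-discrete, then every bounded pre-simple-minded collection
$\LL\subseteq\pvd B$ is finite.
\end{lem}

\begin{proof}
By \cite[Theorem~7.1]{AMY19}, the heart of any bounded $t$-structure on
$\pvd B$ is equivalent to $\fmod\End(T)$ with $T$ silting. So it has
finitely many bricks. Suppose that $\LL$ has cohomology in degrees $[a,b]$
for some bounded $t$-structure, with $a<b$. Then
$\Hom(H^bL,H^aL')=\Hom^{a-b}(L,L')=0$ for $L,L'\in\LL$. Hence all $H^aL'$
are torsion-free for the torsion class generated by the $H^bL$. After
tilting at this torsion pair, $\LL$ has cohomology in degrees $[a+1,b]$. By
induction $\LL$ lies in a heart.
\end{proof}

\subsection{Self-injective algebras of finite representation type}

An algebra has type $(\Delta,f,t)$ if its stable Auslander--Reiten quiver
is $\ZZ\Delta/\langle\zeta\tau^{-q}\rangle$, where $\zeta$ has order $t$
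and fixes a vertex, and $q/f+1$ is the Coxeter number of $\Delta$. We use
three families of algebras.

\begin{dfn}\label{dfn:models}
(i) $N_{n,r}$ is the path algebra of the cyclic quiver with arrows
$i\to i+1$ $(i\in\ZZ/n)$, modulo all paths of length $r$.

(ii) Let $\Delta\ne A_1$ be a Dynkin diagram with a proper colouring
$\varepsilon\colon\Delta_0\to\{0,1\}$. Take vertices $(v,i)$ with
$v\in\Delta_0$ and $i\in\varepsilon(v)+2\ZZ$, and an arrow
$(v,i)\to(w,i+1)$ whenever $v$ and $w$ are adjacent. Declare all paths from
$(v,i)$ to $(v,i+2)$ equal, and all other paths of length at least two
zero. This gives the repetitive category of a bipartite orientation of
$\Delta$. For $s\ge1$ and an automorphism $\sigma$ of $\Delta$ with a fixed
vertex, $T(\Delta,s,\sigma)$ is the orbit algebra under
$(v,i)\mapsto(\sigma v,i+2s)$. The two colourings give isomorphic algebras.

(iii) Let $m\ge2$ and $3\nmid s$. The quiver of $R_{m,s}$ has vertices
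$x_i$ $(i\in\ZZ/s)$, arrows $\beta\colon x_i\to x_{i+1}$, and for each $i$
a path $\alpha_1\cdots\alpha_m$ from $x_i$ to $x_{i+2}$ through $m-1$ new
vertices. The relations are
\[
 \alpha_1\cdots\alpha_m=\beta^2,\qquad \alpha_m\alpha_1=0,\qquad
 \alpha_j\cdots\alpha_m\beta\alpha_1\cdots\alpha_j=0\quad(1\le j\le m).
\]
\end{dfn}

\begin{thm}[\cite{As99,As03}]\label{thm:Asashiba}
A connected non-simple representation-finite self-injective algebra is
either non-standard, in which case it is symmetric of type
$(D_{3m},1/3,1)$, or derived equivalent to an algebra of the same type from
Definition~\ref{dfn:models}. The algebras $N_{n,r}$, $T(\Delta,s,\sigma)$
and $R_{m,s}$ have types $(A_{r-1},n/(r-1),1)$,
$(\Delta,s,\operatorname{ord}\sigma)$ and $(D_{3m},s/3,1)$ respectively.
\end{thm}

The algebras $N_{n,r}$ with $r\equiv1\pmod n$, $T(\Delta,1,\id)$ and
$R_{m,1}$ are symmetric, and being symmetric is a derived invariant
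\cite{R91b}.

We also need complexes over gentle orders. Let $Q$ be a finite quiver whose
arrows are partitioned into oriented cycles, so that every vertex is
visited once or twice in total. Let $I$ be generated by the paths of length
two whose arrows are not consecutive in one of these cycles. The completion
$\widehat\Lambda$ of $\Lambda=kQ/I$ at the arrow ideal is called a
\emph{gentle order}.

\begin{thm}[\cite{BD04}, see also \cite{BT16}]\label{thm:strings}
Every indecomposable object of $\per\widehat\Lambda$ is a string complex or
a band complex.
\end{thm}

Only the terms of these complexes matter here. A string complex has terms
$P_{j_0},\dots,P_{j_l}$. Consecutive terms lie in adjacent degrees and are
joined by a path of positive length along one of the cycles. For $0<i<l$,
the two paths meeting at $j_i$ use the two different visits to $j_i$. A
band complex has the same description, with cyclically arranged terms which
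all carry the same multiplicity.

\subsection{Reduction operations}

The first operation is passage to a subcategory.

\begin{lem}[\cite{AH24}]\label{lem:corner}
If $A$ is a silting-discrete finite-dimensional algebra and $U\in\per A$ is
presilting, then $\thick U\simeq\per\REnd(U)$ is silting-discrete. In
particular, all corners of $A$ are silting-discrete.
\end{lem}

The second is deformation. Let $\A$ be a $k[[t]]$-algebra which is free of
finite rank, and put $A_0=\A/t\A$. Reduction modulo $t$ identifies
$K_0(\per\A)$ with $K_0(\per A_0)$. It gives a bijection between
isomorphism classes of presilting complexes, compatible with direct sums,
and an isomorphism of posets $\silt\A\simeq\silt A_0$ \cite{R91,E22,G22}.
Let $K$ be an algebraic closure of $k((t))$.

\begin{lem}\label{lem:deform}
\begin{itemize}
\item[(1)] If the indecomposable objects of $\per\A$ have only finitely
many classes in $K_0(\per\A)$, then $A_0$ is silting-discrete.
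\item[(2)] Let $C$ be a finite-dimensional $k$-algebra such that
$C_K=C\otimes_kK$ is a direct factor of $\A\otimes_{k[[t]]}K$. Assume that
$K_0(\per\A)\to K_0(\per C_K)$ is surjective. If $A_0$ is silting-discrete,
then so is $C$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Indecomposable presilting complexes over $A_0$ have indecomposable
lifts, so they have finitely many classes. By Lemma~\ref{lem:facts}(2),
every set $\tsilt_T$ is finite. Now apply Lemma~\ref{lem:facts}(1).

(2) The functor $F=-\otimes_\A C_K$ is a flat base change followed by a
projection to a direct factor. So it preserves silting objects and the
relation $\ge$. For $T\in\silt\A$ we claim that
$F\colon\tsilt_T\to\tsilt_{FT}$ is surjective.

Let $V\in\tsilt_{FT}$, and lift $[V]$ to $K_0(\per\A)$. By
Lemma~\ref{lem:facts}(3) for $A_0$, the lift is the class of some
$W\in\add U$ with $U\in\tsilt_T$. Then $FW\simeq V$ by
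Lemma~\ref{lem:facts}(2). Thus $\add V\subseteq\add FU$, and equality holds
because both objects are silting. This proves the claim.

Irreducible left mutations of $FT$ lie in $\tsilt_{FT}$. By induction,
every iterated irreducible left mutation of $C_K=F\A$ has the form $FT$,
and $\tsilt_{FT}$ is finite. So $C_K$ is silting-discrete. Finally,
$-\otimes_kK$ preserves and reflects $\ge$, so it embeds $\silt C$ into
$\silt C_K$.
\end{proof}

\section{Main theorem}\label{sec:main}

All our negative results come from the following proposition, which is
proved in Section~\ref{sec:psmc}.

\begin{prop}\label{prop:obstruction}
Let $A$ be a finite-dimensional algebra with an idempotent $e$. Assume one
of the following.
\begin{itemize}
\item[(a)] $eAe\simeq N_{m,2}$ for some $m\ge1$, and some exceptional
object $E\in\per A$ satisfies $h(eA,E)=1$.
\item[(b)] Over $eAe$ there are a projective module $P$ and a simple module
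$S$ such that $\End(P)=k$, $\Hom(P,S)=0$ and $\dim\Ext^i_{eAe}(S,P)\ge2$
for some $i$.
\end{itemize}
Then $\pvd\REnd(U)$ contains an infinite bounded pre-simple-minded
collection for some presilting $U\in\per A$. Consequently $A$ is not
silting-discrete.
\end{prop}

We apply it first to Nakayama algebras.

\begin{prop}\label{prop:Nakayama}
Let $r\ge3$, $r\not\equiv0,1\pmod n$ and $(n,r)\ne(4,3),(6,3),(6,4)$. Then
$N_{n,r}$ is not silting-discrete.
\end{prop}

\begin{proof}
Put $\rho=r-1$, and let $E$ be the cone of the map $P_0\to P_{-1}$ given by
the arrow. Its cohomology consists of $S_{-1}$ and $S_\rho$. As
$\rho\not\equiv-1,0\pmod n$, we have $\Hom^*(P_{-1},E)=k$ and
$\Hom^*(P_0,E)=0$. So $E$ is exceptional. Since $P_j=I_{j+\rho}$, the
number $h(P_j,E)$ counts the entries of the list
\[
 0,\quad -1,\quad \rho,\quad -\rho-1
\]
which are congruent to $j$ modulo $n$. In particular $h(P_0,E)=1$.

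\medskip
\textsc{Case} $n<r<2n$:
The corner at the vertex $0$ is $N_{1,2}$, so
Proposition~\ref{prop:obstruction}(a) applies.

\medskip
\textsc{Case} $r>2n$:
Let $H$ be the path algebra of the cyclic quiver over $k[[t]]$, let $J$ be
its arrow ideal, and let $z$ be the sum of the paths of length $n$. The
algebra $\A=H/(z-t)J^{r-n}$ is free on the paths of length less than $r$,
and $\A/t\A=N_{n,r}$. The ideals $(z-t)$ and $J^{r-n}$ become comaximal
over $K$, so $N_{n,r-n}\otimes K$ is a direct factor of $\A\otimes K$. The
map on Grothendieck groups sends $[P_i]$ to $[P_i]$.
Lemma~\ref{lem:deform}(2) and induction on $r$ reduce us to the previous
case.

\medskip
\textsc{Case} $r<n$:
Call a sequence $(g_1,\dots,g_m)$ of integers in $[1,\rho]$, with $m\ge2$,
\emph{good} if
\[
 g_i+g_{i+1}>\rho\ \ (i\in\ZZ/m),\qquad g_1<\rho,\qquad g_m>1,\qquad
 g_{m-1}+g_m>\rho+1.
\]
Given a good sequence with sum $n$, let $e$ be the idempotent of the
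vertices $0,g_1,\dots,g_1+\dots+g_{m-1}$. The bounds $g_i\le\rho$ and the
first condition give $eN_{n,r}e\simeq N_{m,2}$. The other three conditions
show that $\rho$, $-1$ and $-\rho-1$ are not among these vertices. Hence
Proposition~\ref{prop:obstruction}(a) applies.

It remains to find good sequences. Appending $\rho$ to a good sequence
gives a good sequence, and the following are good:
\[
\begin{array}{c|c|c}
 \text{sequence}&\text{sum}&\text{range}\\\hline
 (j,\rho)&\rho+j&2\le j<\rho\\
 (1,\rho,\rho)&2\rho+1&\rho\ge2\\
 (2,\rho-1,\rho-1)&2\rho&\rho\ge4\\
 (2,2,2,3)&9&\rho=3\\
 (1,2,1,2,2)&8&\rho=2
\end{array}
\]
This produces every sum $n\ge\rho+2$, except when
$(n,\rho)=(4,2),(6,2),(6,3)$.
\end{proof}

Next we treat the new silting-discrete family.

\begin{prop}\label{prop:D}
Let $n\ge3$, and let $\sigma$ exchange two leaves of $D_n$ with a common
neighbour. Then $A=T(D_n,1,\sigma)$ is silting-discrete.
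\end{prop}

\begin{proof}
Put $p=n-2$. The quiver of $A$ has vertices $+,-,1,\dots,p$ and arrows
$\alpha_\pm\colon\pm\to1$, $\beta_\pm\colon1\to\pm$,
$u_i\colon i\to i+1$, $v_i\colon i+1\to i$ $(1\le i<p)$. The only non-zero
paths of length at least two are $\alpha_+\beta_-$, $\alpha_-\beta_+$ and
the $2$-cycles based at $1,\dots,p$. After changing the signs of some
arrows, the remaining relations are
\[
 \beta_+\alpha_++\beta_-\alpha_-=0,\qquad
 \beta_+\alpha_++u_1v_1=0,\qquad
 v_iu_i+u_{i+1}v_{i+1}=0,
\]
whenever the arrows involved exist. We have $\dim A=4p+6$.

\medskip
\textsc{Step 1}: a gentle order.
Let $Q$ have vertices $*,0,1,\dots,p$ and arrows
\[
 a\colon0\to*,\quad b\colon*\to0,\quad y\colon0\to1,\quad x\colon1\to0,
 \quad u_i,\ v_i\ (1\le i<p),\quad w\colon p\to p.
\]
Partition the arrows into the cycles $\gamma_0=abyx$, $\gamma_i=u_iv_i$
$(1\le i<p)$ and $\gamma_p=w$. Define $\Lambda=kQ/I$ as before
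Theorem~\ref{thm:strings}, and let $z\in kQ$ be the sum of all rotations of
these cycles. Then $\Lambda$ is a subalgebra of finite codimension in the
product of the path algebras of cyclic quivers of lengths
$4,2,\dots,2,1$, and $z$ is central in this product. Hence $\Lambda$ is
free over $k[z]$ of rank $16+4(p-1)+1=4p+13$. So $\widehat\Lambda$ is free
over $k[[z]]$, and $B=\Lambda/(z)=\widehat\Lambda/(z)$ has dimension
$4p+13$.

\medskip
\textsc{Step 2}: $B$ is silting-discrete.
Let $G$ be the free abelian group on $\gamma_0,\dots,\gamma_p$ and one more
symbol $\gamma_*$. Define $\partial\colon K_0(\per\widehat\Lambda)\to G$ by
\[
 \partial[P_*]=\gamma_*+\gamma_0,\qquad \partial[P_0]=2\gamma_0,\qquad
 \partial[P_i]=\gamma_{i-1}+\gamma_i\quad(1\le i\le p).
\]
This map is injective. Consider a string complex $X$ with terms
$P_{j_0},\dots,P_{j_l}$, and let $\delta_i$ be the cycle containing the
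path between $j_{i-1}$ and $j_i$. Then
$\partial[P_{j_i}]=\delta_i+\delta_{i+1}$ for $0\le i\le l$, where
$\delta_0$ and $\delta_{l+1}$ are suitable basis elements of $G$. The
alternating sum telescopes to $\partial[X]=\pm\delta_0\pm\delta_{l+1}$. For
a band complex it telescopes to zero. By Theorem~\ref{thm:strings} and
Lemma~\ref{lem:deform}(1), $B$ is silting-discrete.

\medskip
\textsc{Step 3}: a degeneration.
Let $C=\End_A(A\oplus P_+)$, with $e_*$ the idempotent of the additional
summand. It is Morita equivalent to $A$, and
$\dim C=(4p+6)+3+3+1=4p+13$. Choose $a'\in e_+Ce_*$ and $b'\in e_*Ce_+$
with $a'b'=e_+$ and $b'a'=e_*$. Define $\pi\colon kQ\to C$ by keeping
$e_*,e_1,\dots,e_p$, the $u_i$ and the $v_i$, and by
\[
 e_0\mapsto e_++e_-,\quad a\mapsto a',\quad b\mapsto b',\quad
 y\mapsto\alpha_++\alpha_-,\quad x\mapsto\beta_++\beta_-,\quad
 w\mapsto-v_{p-1}u_{p-1}.
\]
For $p=1$ we send $w$ to $-\beta_+\alpha_+$. The image contains
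$e_+=\pi(ab)$, so $\pi$ is surjective. The relations of $A$ show that $\pi$
kills every generator of $I$ except $ba$, and $\pi(ba)=e_*$. Moreover
\[
 \pi(abyx+yxab)=\alpha_+\beta_-+\alpha_-\beta_+=\pi(yx),\qquad
 \pi(byxa)=0,\qquad \pi(xaby)=\beta_+\alpha_+.
\]
The contributions to $\pi(z)$ at each vertex $1,\dots,p$ cancel, so
$\pi(z)=\pi(yx)$.

Grade $kQ$ by putting $b$, $w$ and the $u_i$ in degree $1$ and the other
arrows in degree $0$. Filter $C$ by $F_j=\pi(kQ_{\le j})$. The elements
$ba$ and $z$ are homogeneous of degree $1$, and their images lie in $F_0$.
Hence the surjection $kQ\to\gr C$ factors through $B$. Comparing dimensions
gives $\gr C\simeq B$.

The completed Rees algebra
$\A=(\bigoplus_jF_jt^j)\otimes_{k[t]}k[[t]]$ is free of finite rank, with
$\A/t\A\simeq B$ and $\A\otimes K\simeq C_K$. Its projective modules at
$*,0,1,\dots,p$ have the classes $[P_+]$, $[P_+]+[P_-]$,
$[P_1],\dots,[P_p]$ over $C_K$, and these generate $K_0(\per C_K)$. By
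Lemma~\ref{lem:deform}(2), $C$ is silting-discrete, and therefore so is
$A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
We begin with sufficiency. Case (1) is due to Aihara \cite{A13}. Case (3)
follows from Theorem~\ref{thm:Asashiba} and Proposition~\ref{prop:D}. The
case $r=2$ is well known: the indecomposable perfect complexes over
$N_{n,2}$ are the shifts of $P_{i+l}\to\dots\to P_{i+1}\to P_i$, and only
finitely many lie in a given range of degrees. Suppose that $n$ divides
$r$. Then $N_{n,r}=\A/t\A$, where $\A$ is the completed path algebra of the
cyclic quiver and $t$ is the sum of the paths of length $r$, a central
element. The indecomposable objects of $\per\A$ are shifts of complexes
$P_i$ or $P_j\to P_i$, so Lemma~\ref{lem:deform}(1) applies. Together with
Proposition~\ref{prop:Nakayama}, this proves Corollary~\ref{cor}.

For necessity, Theorem~\ref{thm:Asashiba} and Corollary~\ref{cor} leave us
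with the algebras $R_{m,s}$ and $T(\Delta,s,\sigma)$, where $\sigma\ne\id$
if $\Delta$ is of type $A$. Those not covered by (1), (3) or \eqref{six}
fall into the six cases below. We show that none of them is
silting-discrete.

We pass to corners freely, using Lemma~\ref{lem:corner}. Note that
$T(\Delta',s,\sigma)$ is a corner of $T(\Delta,s,\sigma)$ for every
connected $\sigma$-stable subdiagram $\Delta'\ne A_1$. To verify
condition (b) of Proposition~\ref{prop:obstruction} we use that
$\dim\Ext^i(S,P)$ is the multiplicity of $S$ in the socle of the cosyzygy
$\Omega^{-i}P$. We write $M\cosyz M'$ if $\Omega^{-1}M\simeq M'$. Brackets
list the Loewy layers of a module from top to socle. A diagram such as
$(a\to b\leftarrow c)$ denotes the module with one basis vector for each
letter, on which exactly the indicated arrows act non-trivially.

\medskip
\textsc{Case 1}: $A=R_{m,s}$ with $s\ge2$.
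The corner at the vertices $x_i$ is $N_{s,4}$. Since $s\ne6$,
Proposition~\ref{prop:Nakayama} settles $s\ge5$. Let $y_i$ be the target of
the arrow $\alpha_1$ starting at $x_i$, and put
$\gamma=\alpha_2\cdots\alpha_m$. Among the vertices $x_j$ and $y_j$, the
non-trivial non-zero paths starting or ending at some $y_i$ are
\[
 x_i\xrightarrow{\alpha_1}y_i,\quad
 x_{i-1}\xrightarrow{\beta\alpha_1}y_i,\quad
 y_i\xrightarrow{\gamma}x_{i+2},\quad
 y_i\xrightarrow{\gamma\beta}x_{i+3},\quad
 y_i\xrightarrow{\gamma\beta\alpha_1}y_{i+3}.
\]
For $s=4$, the corner at $x_0,x_1$ is $N_{2,2}$, and (a) holds with
$E=P_{y_0}$. For $s=2$, the corner at $x=x_1$ and $y=y_0$ has radical
square zero, with a loop at $x$ and one arrow in each direction between $x$
and $y$. Over this corner
\[
 P_y\cosyz S_x\cosyz S_x\oplus S_y\cosyz S_x^2\oplus S_y.
\]
So (b) holds with $\dim\Ext^3(S_x,P_y)=2$.

\medskip
In the remaining cases $A=T(\Delta,s,\sigma)$.

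\medskip
\textsc{Case 2}: $s\ge3$.
Choose a $\sigma$-fixed vertex $c$ with two distinct neighbours $a,b$, and
let $\varepsilon(c)=0$. The corner at
\[
 (c,0),\ (a,1),\ (a,3),\ (c,4),\ (c,6),\ \dots,\ (c,2s-2)
\]
is $N_{s+1,2}$. The only non-zero path between $(b,1)$ and these vertices
is the arrow $(c,0)\to(b,1)$. So (a) holds with $E=P_{(b,1)}$.

\medskip
\textsc{Case 3}: $s=2$, $\sigma\ne\id$ and $\Delta\ne A_3$.
If $\Delta$ is of type $A$, the two outermost vertices at each end give the
corner $T(A_2,4,\id)=N_{8,3}$, and Proposition~\ref{prop:Nakayama} applies.
Otherwise let $c$ be the branch vertex, with $\varepsilon(c)=0$. Choose
neighbours $a,b$ of $c$ with $\sigma a\ne a$ and
$b\notin\{a,\sigma^{-1}a\}$. Since $(a,5)$ is identified with
$(\sigma^{-1}a,1)$, the corner at $(c,0),(a,1),(a,3)$ is $N_{3,2}$. Again
(a) holds with $E=P_{(b,1)}$.

\medskip
\textsc{Case 4}: $s=2$, $\sigma=\id$ and $\Delta$ is of type $D$ or $E$.
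We may assume that $\Delta=D_4$, with branch vertex $c$ of colour $0$.
Remove $(c,2)$. Write $c$ for $(c,0)$, and write $l_j$ and $l_j'$
$(j=1,2,3)$ for the leaves with second coordinate $1$ and $3$. Over this
corner
\[
 P_c=[c;l_1,l_2,l_3],\quad I_c=[l_1',l_2',l_3';c],\quad
 I_{l_j}=[l_j';c;l_j],\quad I_{l_j'}=[l_j;l_j'].
\]
Therefore
\[
 P_c\cosyz[l_1',l_2',l_3';c,c]\cosyz\bigoplus_jS_{l_j'}
 \cosyz\bigoplus_jS_{l_j}\cosyz\bigoplus_j(l_j'\to c)
 \cosyz\bigoplus_jS_{l_j'}^2.
\]
So (b) holds with $\dim\Ext^5(S_{l_1'},P_c)=2$.

\medskip
\textsc{Case 5}: $s=1$, $\sigma\ne\id$ and $\Delta=E_6$.
Let $\Delta$ consist of the chain $a,b,c,b',a'$ and a vertex $d$ joined to
$c$. Let $\varepsilon(a)=0$, and write $v$ for $(v,\varepsilon(v))$. Over
the corner obtained by removing $b'$ we have $P_b=[b;a',c]$ and
\[
 I_a=[a';a],\quad I_{a'}=[a;b;a'],\quad I_b=[a,c;b],\quad
 I_c=[c;b,d;c],\quad I_d=[d;c;d].
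\]
This gives
\begin{align*}
 P_b&\cosyz(a\to b\leftarrow c\to d)\cosyz(d\to c)\cosyz(c\to b)
 \cosyz S_a\cosyz S_{a'}\\
 &\cosyz(a\to b)\cosyz S_c\cosyz(b\leftarrow c\to d)
 \cosyz S_a\oplus(d\to c).
\end{align*}
With $M_i=\Omega^{-i}P_b$ we obtain $M_9=M_4\oplus M_2$, and hence
$M_{14}=M_9\oplus M_7=S_a\oplus(d\to c)\oplus S_c$. So (b) holds with
$\dim\Ext^{14}(S_c,P_b)=2$.

\medskip
\textsc{Case 6}: $s=1$, $\sigma\ne\id$ and $\Delta=A_{2p+1}$ with $p\ge3$.
We may assume that $\Delta$ is the chain $a,b,c,d,c',b',a'$, with
$\varepsilon(a)=0$. Remove $b'$. The modules $I_a$, $I_{a'}$ and $I_b$ are
as in Case~5, so $\Omega^{-3}S_a=S_c$. Further,
\[
 P_b=[b;a',c'],\quad I_c=[c';d;c],\quad I_{c'}=[c;b,d;c'],\quad
 I_d=[d;c,c';d].
\]
This gives
\begin{align*}
 P_b&\cosyz(a\to b\leftarrow c\to d)\cosyz(c\leftarrow d\to c')
 \cosyz(b\leftarrow c\to d\leftarrow c')\cosyz S_a\oplus(d\to c),\\
 (d\to c)&\cosyz S_{c'}\cosyz(b\leftarrow c\to d)
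 \cosyz S_a\oplus(c\leftarrow d\to c').
\end{align*}
Hence $\Omega^{-7}P_b=S_c\oplus S_a\oplus(c\leftarrow d\to c')$. So (b)
holds with $\dim\Ext^7(S_c,P_b)=2$.
\end{proof}

\begin{eg}
For $N_{5,3}$, the good sequence $(1,2,2)$ selects the vertices $0,1,3$.
The list $0,-1,\rho,-\rho-1$ is $0,4,2,2$ modulo $5$, and exactly one of its
entries is a selected vertex. So $N_{5,3}$ is not silting-discrete.
\end{eg}

\begin{eg}
Every $N_{n,r}$ with $n\le2$ is silting-discrete. The algebra $N_{3,r}$
fails to be silting-discrete precisely for $r=5,8,11,\dots$.
\end{eg}

\begin{rmk}
The open cases are not independent. The algebra $N_{4,3}$, of type
$(A_2,2,1)$, is a corner of the algebras $T(\Delta,s,\sigma)$ of types
$(A_3,2,1)$ and $(A_5,1,2)$. A negative answer for $N_{4,3}$ would
therefore settle three of the six.
\end{rmk}

\section{Infinite pre-simple-minded collections}\label{sec:psmc}

It remains to prove Proposition~\ref{prop:obstruction}. Its last assertion
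follows from the first by Lemmas~\ref{lem:HW} and~\ref{lem:corner}. For
part (a) we follow \cite{F26} and look for graded modules over a graded
path algebra whose $\Hom$ and $\Ext^1$ both vanish in negative degrees.
Our quiver has a loop, and the modules are infinite-dimensional.

\begin{prop}\label{prop:loop}
Let $\Gamma$ be the graded path algebra, with zero differential, of the
quiver with one arrow $1\to2$ and a loop $\xi$ at $2$ of degree $m\ge1$.
There are objects $L_\lambda\in\per\Gamma$ $(\lambda\in k)$ with
\[
 \Hom^{<0}(L_\lambda,L_\mu)=0,\qquad
 \dim\Hom(L_\lambda,L_\mu)=\delta_{\lambda\mu}.
\]
They are iterated extensions of one finite list of shifts of $e_1\Gamma$
and $e_2\Gamma$.
\end{prop}

\begin{proof}
After shifting $e_1\Gamma$, we may assume that the arrow $1\to2$ has degree
zero. A graded $\Gamma$-module is then a graded vector space $V$, a graded
$k[\xi]$-module $M$ and a linear map $V\to M$ of degree zero. Our modules
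live in degrees divisible by $m$, and a subscript $i$ refers to degree
$im$.

Let $W$ have basis $w_0,w_1,w_2$. Put $M_i=0$ for $i<0$ and
\[
 M_0=\langle w_0\rangle,\qquad M_1=\langle w_0,w_1\rangle,\qquad
 M_i=W\quad(i\ge2),
\]
and let $\xi$ act by the inclusions. Then $M$ is free of rank three. Let
$L_\lambda=(V^\lambda\subseteq M)$, where the non-zero components of
$V^\lambda$ are
\[
 V_0=M_0,\quad V_1=M_1,\quad
 V_2^\lambda=\langle w_0+w_1,\ \lambda w_0+w_2\rangle,\quad
 V_3=\langle w_1+w_2\rangle,\quad V_4=\langle w_2\rangle.
\]
Note that $w_0\notin V_2^\lambda$. The projective resolution
\[
 0\to V^\lambda\otimes e_2\Gamma\to
 (V^\lambda\otimes e_1\Gamma)\oplus(0\subseteq M)\to L_\lambda\to0
\]
proves the last assertion. Apply $\Hom_\Gamma(-,L_\mu)$ to it and cancel
the two copies of $\Hom_k(V^\lambda,V^\mu)$. This shows that
$\RHom(L_\lambda,L_\mu)$ is the direct sum over $j\in\ZZ$ of the complexes
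\[
 \phi_j\colon\{f\in\End_k(W)\mid f(M_i)\subseteq M_{i+j}\text{ for all }i\}
 \longrightarrow\bigoplus_i\Hom_k(V^\lambda_i,M_{i+j}/V^\mu_{i+j}),
\]
placed in degrees $jm$ and $jm+1$, where $\phi_j$ is given by restriction.
It suffices to show that $\phi_j$ is bijective for $j<0$ and that
$\dim\ker\phi_0=\delta_{\lambda\mu}$.

For $j\le-3$ both sides vanish. For $j=-2$ the source is spanned by the map
which sends $w_2$ to $w_0$ and kills $w_0,w_1$. The target is the line
$\Hom(V_4,W/V_2^\mu)$. As $w_0\notin V_2^\mu$, the map $\phi_{-2}$ is
bijective.

For $j=-1$ the source has dimension three, and so does the target
$\Hom(V_4,W/V_3)\oplus\Hom(V_3,W/V_2^\mu)$. Let $f\in\ker\phi_{-1}$. Then
$f(w_0)=0$ and $f(w_2)\in M_1\cap V_3=0$. Hence
$f(w_1)=f(w_1+w_2)\in M_0\cap V_2^\mu=0$. So $\phi_{-1}$ is bijective.

Finally let $f\in\ker\phi_0$. Since $f$ preserves $M_0$, $M_1$, $V_3$ and
$V_4$, it is diagonal of the form $\operatorname{diag}(c,c',c')$. The
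condition $f(w_0+w_1)\in V_2^\mu$ forces $c=c'$. A non-zero scalar maps
$V_2^\lambda$ into $V_2^\mu$ exactly when $\lambda=\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}\textup{(a)}]
Under the equivalence $\thick(eA)\simeq\per N_{m,2}$, consider the complex
\[
 Y=(P_{m-1}\to\dots\to P_1\to P_0)
\]
whose differentials are the arrows, with $P_0$ in degree zero. The
cohomology of $Y$ over $N_{m,2}$ has two composition factors, both equal to
$S_0$, in degrees $0$ and $1-m$. Hence
$\Hom^*(Y,Y)\simeq\Hom^*(P_0,Y)$, and this algebra is $k[z]/(z^2)$ with
$\deg z=1-m$. Each indecomposable summand of $eA$ occurs exactly once in
$Y$, so $h(Y,E)=1$. Shift $E$ so that the non-zero morphism $a$ between $E$
and $Y$ has degree zero. Then $U=E\oplus Y$ is presilting.

The graded algebra $B=\Hom^*(U,U)$ has a basis consisting of two
idempotents, $z$ and $a$. All products of the last two elements vanish.
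Consider a strictly unital minimal $A_\infty$-model of $\REnd(U)$. For
$l\ge3$, an $l$-fold product of copies of $z$ has degree
$2-l+l(1-m)<1-m$. An $l$-fold product involving $a$ has negative degree and
is a multiple of $a$. So all higher products vanish, and $\REnd(U)$ is
quasi-isomorphic to $B$.

Let $S$ be the sum of the two simple $B$-modules. Since $B$ has radical
square zero, its bar construction has zero differential. Thus $\REnd_B(S)$
is the graded path algebra of a quiver with one arrow between its two
vertices and a loop of degree $m$. Vector space duality preserves bounded
pre-simple-minded collections, so we may replace $B$ by $B^\op$ if
necessary. Then $\REnd_B(S)$ is the algebra $\Gamma$ of
Proposition~\ref{prop:loop}. By \cite{K94} there is an equivalence
$\pvd B=\thick S\simeq\per\Gamma$ which sends the simple modules to
$e_1\Gamma$ and $e_2\Gamma$. The objects $L_\lambda$ give the required
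bounded collection.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}\textup{(b)}]
Take $U=eA$, and work in $\pvd eAe$. There $P$ is exceptional and
$\Hom^*(P,S)=0$. Put $H=\Hom^*(S,P)$. For a line $\ell\subseteq H^i$, the
graded subspace $V_\ell=H^{<i}\oplus\ell$ of $H$ is finite-dimensional.
Complete the coevaluation map to a triangle
\[
 L_\ell\to S\to V_\ell^*\otimes_kP\to\Sigma L_\ell.
\]
The family $\{L_\ell\}$ is bounded, and there are infinitely many lines
$\ell$. Applying $\Hom^*(-,S)$ and $\Hom^*(-,P)$ to the triangle gives
\[
 \Hom^*(L_\ell,S)\simeq\Hom^*(S,S),\qquad
 \Hom^*(L_\ell,P)\simeq H/V_\ell.
\]
Let $\ell'$ be a line in $H^i$. The space $V_{\ell'}$ lies in degrees
$\le i$, and $H/V_\ell$ lies in degrees $\ge i$. Hence
$\Hom^*(L_\ell,V_{\ell'}^*\otimes P)=\Hom_k(V_{\ell'},H/V_\ell)$ vanishes
in negative degrees, and its degree zero part is $\Hom_k(\ell',H^i/\ell)$.

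Now apply $\Hom^*(L_\ell,-)$ to the triangle for $\ell'$. We obtain
$\Hom^{<0}(L_\ell,L_{\ell'})=0$ and an exact sequence
\[
 0\to\Hom(L_\ell,L_{\ell'})\to k\to\Hom_k(\ell',H^i/\ell),
\]
in which $1$ is sent to the natural map $\ell'\to H^i/\ell$. This map is
zero exactly when $\ell=\ell'$. So $\{L_\ell\}$ is a pre-simple-minded
collection.
\end{proof}

\end{document}
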